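\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,a4wide}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\XAH}{X_{\mathrm{AH}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\real}{Re}

\begin{document}
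\title[A Banach space with six closed operator ideals]{A short proof of
the Kania--Laustsen classification of closed operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H10, 47L10; Secondary 46B03, 47L20}

\begin{abstract}
Kania and Laustsen found a subspace~$Y$ of the Argyros--Haydon
space~$\XAH$ such that the algebra of bounded operators on
$\XAH\oplus Y$ has exactly six closed two-sided ideals, two of them
maximal. We give a short proof of their theorem, for real and complex
scalars, starting from the definition of~$\XAH$.

One elementary estimate for sums of block vectors, used twice, replaces
the auxiliary mixed Tsirelson space, the basic inequality and the
estimates derived from them. The Argyros--Haydon theorem is not
assumed; it is a special case of what we prove.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sec1}
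\noindent
Let $\K$ be the real or the complex field. For a Banach space~$V$
over~$\K$, we write $\mathscr{B}(V)$ and $\mathscr{K}(V)$ for the
bounded and the compact operators on~$V$. An infinite-dimensional
space~$V$ is said to have \emph{very few operators} when
$\mathscr{B}(V)=\K I_V+\mathscr{K}(V)$. The first example was given
in~\cite{ah}; its definition is recalled in Section~\ref{sec2}.

\begin{theorem}[Argyros and Haydon]\label{thmAH}
The space~$\XAH$ has very few operators, its natural basis is
shrinking, and $\XAH^*\cong\ell_1$.
\end{theorem}

Using a construction which they attribute to Argyros, Kania and
Laustsen~\cite{kl} obtained a similar result for a subspace.

\begin{theorem}[Kania and Laustsen]\label{thmY}
There is a closed, infinite-dimensional subspace~$Y$ of~$\XAH,$ with
inclusion map~$J\colon Y\to\XAH,$ such that:
\begin{enumerate}
\item some subsequence of the basis of~$\XAH$ is a shrinking basis
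  of~$Y;$
\item $\XAH/Y$ is infinite-dimensional, and $Y$ is not complemented
  in~$\XAH;$
\item $Y^*\cong\ell_1;$
\item for each bounded operator $T\colon Y\to\XAH,$ there is
  $\lambda\in\K$ such that $T-\lambda J$ is compact.
\end{enumerate}
\end{theorem}

Take any such~$Y$, and put $Z=\XAH\oplus Y$. As we check in
Section~\ref{sec3}, each $T\in\mathscr{B}(Z)$ determines unique scalars
$\alpha_{1,1},\alpha_{1,2},\alpha_{2,2}$ for which
\begin{equation}\label{matrix}
T-\begin{pmatrix}\alpha_{1,1}I_{\XAH}&\alpha_{1,2}J\\
0&\alpha_{2,2}I_Y\end{pmatrix}\in\mathscr{K}(Z).
\end{equation}
Let $\mathscr{M}_1$ consist of those~$T$ for which $\alpha_{2,2}=0$,
and $\mathscr{M}_2$ of those for which $\alpha_{1,1}=0$. Let
$\mathscr{E}(Z)$ be the ideal of \emph{inessential} operators, that is,
those whose class modulo the closure of the finite-rank operators lies
in the Jacobson radical of the quotient algebra. The main theorem
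of~\cite{kl} is the following.

\begin{theorem}[Kania and Laustsen]\label{thmlattice}
The closed two-sided ideals of~$\mathscr{B}(Z)$ are the six distinct
ideals in the diagram below, where inclusions point upwards.
\[ \xymatrix@R=2.5ex@C=0ex{&\mathscr{B}(Z)\ar@{-}[dl]\ar@{-}[dr]\\
\mathscr{M}_1\ar@{-}[dr]&&\mathscr{M}_2\ar@{-}[dl]\\
&\mathscr{E}(Z)=\mathscr{M}_1\cap\mathscr{M}_2\ar@{-}[d]\\
&\mathscr{K}(Z)\ar@{-}[d]\\ &\{0\}} \]
Each step above~$\mathscr{K}(Z)$ has codimension one.
\end{theorem}

The difficulty lies in Theorem~\ref{thmY}(iv). Its proof in~\cite{kl}
asks the reader to repeat the proofs of Lemma~7.2, Proposition~7.3 and
Theorem~7.4 of~\cite{ah} for an operator defined on~$Y$. Those proofs
depend on estimates in an auxiliary mixed Tsirelson space, on the basic
inequality which transfers the estimates to~$\XAH$, and on the
resulting theory of exact pairs and dependent sequences.

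We prove all three theorems together, using only the definition
of~$\XAH$ and textbook functional analysis. The argument applies to the
subspace chosen in~\cite{kl}, so the results there on approximate
identities and maximal left ideals can be based on it too. There are
three simplifications.
\begin{enumerate}
\item We estimate a sum of block vectors at a given coordinate by
  discarding the few summands which that coordinate cuts. No
  projections of the summands have to be tracked, and a short induction
  in~$\XAH$ itself gives Lemma~\ref{average}. Its hypothesis is that
  each coordinate of small weight is small on \emph{all summands but
  one}. Both of the sums that we need satisfy this hypothesis.
\item We replace rapidly increasing sequences by an asymptotic version,
  which shortens the diagonal arguments. We also use approximate
  rather than exact annihilation, so vectors need not have rational
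  coordinates.
\item We define~$Y$ as the space of vectors which vanish on a set of
  coordinates, and this set can be written down without recursion.
  The dual of~$Y$ can then be read off, without the Lewis--Stegall
  theorem used in~\cite{kl}.
\end{enumerate}

The overall strategy remains that of Argyros and Haydon. The splitting
of vectors by weight in Proposition~\ref{compact}, the two-stage
construction in Proposition~\ref{eigen} and the final interlacing
argument are their ideas \cite[Sections~5--7]{ah}, and the coding goes
back to~\cite{mr,gm}. The counting in Lemma~\ref{average} is modelled
on the usual estimate for averages of the basis of a mixed Tsirelson
space (see \cite[Section~2]{ah}).

\begin{remark}
The following later work is closely related.
\begin{enumerate}
\item Argyros and Motakis~\cite{am} introduced the self-determined sets
  that we use. Combining them with~\cite{kl}, they found a continuum of
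  subspaces of~$\XAH$ with very few operators.
\item Liu and Shen~\cite{ls1,ls2} realize large classes of Banach
  algebras as Calkin algebras, including the triangular algebra behind
  Theorem~\ref{thmlattice}. They build new spaces by vector-valued
  Bourgain--Delbaen constructions, and use the basic inequality, exact
  pairs and dependent sequences.
\item Wang and Zhu~\cite{wz} construct a real reflexive space all of
  whose closed subspaces have the property in Theorem~\ref{thmY}(iv).
  This also leads to the lattice above, for a different space. Their
  proof uses Schlumprecht's space and an entropy argument of Odell and
  Schlumprecht. Like ours, it works with block approximations to the
  vectors~$Tx_i$ and with approximate annihilation.
\end{enumerate}
\end{remark}

\section{The subspace~$Y$ and the proofs of Theorems~\ref{thmAH}
and~\ref{thmY}}\label{sec2}

\subsection*{The space $\XAH$}
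We use the definition from \cite[Section~4]{ah}, in the form given for
both scalar fields in~\cite{kl}. We label an element of weight~$1/m_j$
by~$j$, which we call its \emph{index}. Fix natural numbers $m_j,n_j$
with
\begin{equation}\label{growth}
m_1\ge4,\qquad n_1\ge m_1^2,\qquad m_{j+1}\ge m_j^2,\qquad
n_{j+1}\ge m_{j+1}^2(4n_j)^{\log_2m_{j+1}}.
\end{equation}
In particular, both sequences increase, $n_j\ge m_j^2$ for all~$j$, and
$m_j\ge16$ for $j\ge2$.

The set~$\Gamma$ is the union of disjoint finite sets
$\Delta_1,\Delta_2,\ldots$, and elements of~$\Delta_q$ have
\emph{rank}~$q$. Put $\Gamma_q=\Delta_1\cup\cdots\cup\Delta_q$ and
$\Gamma_0=\emptyset$, and let $(e^*_\gamma)$ be the unit vectors
of~$\ell_1(\Gamma)$. Each $\gamma\in\Delta_q$ will carry a functional
$c_\gamma^*\in\ell_1(\Gamma_{q-1})$, and we set
$d^*_\gamma=e^*_\gamma-c^*_\gamma$. Thus
$\{d_\gamma^*:\gamma\in\Gamma_q\}$ is a basis of~$\ell_1(\Gamma_q)$.
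Let $P_q^*$ be the projection onto this space along the
remaining~$d^*_\gamma$.

Two auxiliary choices are made during the recursion. The first is an
injection $\sigma\colon\Gamma\to\N$ with $\sigma(\gamma)>\rank\gamma$.
The second is, for $0\le p<q$, a finite $2^{-q}$-net~$B_{p,q}$ in the
unit ball of $\ell_1(\Gamma_q\setminus\Gamma_p)$. It consists of the
elements whose coordinates have real and imaginary parts in
$(N_q!)^{-1}\mathbb{Z}$, for a suitably large~$N_q$. Hence
$B_{p,q}\subseteq B_{0,q}$, and $B_{p,q}$ contains~$0$ and
each~$e_\eta^*$ with $\eta\in\Gamma_q\setminus\Gamma_p$.

The set $\Delta_1$ has one element, of index and age~$1$, with
$c^*_\gamma=0$; we regard it as being of type~1 below, with $b^*=0$.
For $q\ge2$, the set~$\Delta_q$ consists of the following elements,
each of which has index $\ind\gamma=j$.
\begin{itemize}
\item \emph{Type 1:} $\gamma=(q,j,b^*)$, where $1\le j\le q$ and
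  $b^*\in B_{0,q-1}$. For odd~$j$ we require that $b^*=e^*_\eta$, where
  $\ind\eta\equiv2\pmod 4$ and $m_{\ind\eta}>n_j^2$. We put
  $\age\gamma=1$ and $c_\gamma^*=b^*/m_j$.
\item \emph{Type 2:} $\gamma=(q,\xi,j,b^*)$, where
  $p:=\rank\xi\le q-2$, $\ind\xi=j$, $\age\xi<n_j$ and
  $b^*\in B_{p,q-1}$. For odd~$j$ we require that $b^*=e_\eta^*$, where
  $\ind\eta=4\sigma(\xi)$. We put $\age\gamma=\age\xi+1$ and
  $c_\gamma^*=e_\xi^*+(b^*-P_p^*b^*)/m_j$, and call~$\xi$ the
  \emph{predecessor} of~$\gamma$.
\end{itemize}
Note that $\ind\gamma\le\rank\gamma$ for every~$\gamma$.

Order $\Gamma$ by rank, and arbitrarily within each~$\Delta_q$. Then
$(d_\gamma^*)$ is a basis of~$\ell_1(\Gamma)$ with constant at
most~$2$. We recall the argument, due to Bourgain and Delbaen~\cite{bd}
(see \cite[Section~3]{ah}). Let $Q$ be the basis projection given by a
finite initial segment~$F$ of~$\Gamma$. We check that
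$\|Qe_\gamma^*\|_1\le2$ for all such~$Q$, by induction on
$\rank\gamma$. If $\gamma\in F$, then $Qe_\gamma^*=e_\gamma^*$.
Otherwise $Qe_\gamma^*=Qc_\gamma^*$, which equals $Qb^*/m_j$ for
type~1. For type~2 it equals $Qe_\xi^*$ if $F\subseteq\Gamma_p$, and
$e_\xi^*+(Q-P_p^*)b^*/m_j$ if $F\supseteq\Gamma_p$. Each of these has
norm at most~$2$ by the induction hypothesis, since $m_j\ge4$.

The biorthogonal vectors $d_\gamma\in\ell_\infty(\Gamma)$ form a basis
of their closed span, which is the space $X=\XAH$. The adjoint
of~$P_q^*$ is the map
\[ P_q\colon\ell_\infty(\Gamma)\to X,\qquad
P_qu=\sum_{\gamma\in\Gamma_q}\langle d_\gamma^*,u\rangle d_\gamma. \]
It has norm at most~$2$. The vector $P_qu$ depends only
on~$u|_{\Gamma_q}$, and agrees with~$u$ on~$\Gamma_q$.

For $x\in\spa\{d_\gamma:\gamma\in\Gamma\}$, let $\ran x$ be the
smallest interval of~$\N$ containing the ranks of all~$\gamma$ with
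$\langle d_\gamma^*,x\rangle\ne0$. If $\ran x\subseteq(p,q]$, then
$P_px=0$ and $P_qx=x$, so that
\begin{equation}\label{local}
x|_{\Gamma_p}=0\qquad\text{and}\qquad
\|x\|\le2\max\{|x(\gamma)|:\gamma\in\Gamma_q\setminus\Gamma_p\}.
\end{equation}
A finite or infinite sequence $(x_i)$ is a \emph{block sequence} if
$\ran x_i\subseteq(q_{i-1},q_i]$ for some integers
$0\le q_0<q_1<\cdots$; zero terms are allowed. For a finite set~$D$ of
subscripts, we write $x_D=\sum_{i\in D}x_i$.

Finally, in the notation for type~2, the identity
$e_\gamma^*=d_\gamma^*+c_\gamma^*$ gives
\begin{equation}\label{recursion}
x(\gamma)=x(\xi)+\frac1{m_j}\langle b^*,x-P_px\rangle
\qquad\text{whenever }x\in X\text{ and }\langle d_\gamma^*,x\rangle=0.
\end{equation}
This also holds for type~1 if we read $p=0$, $P_0=0$ and $x(\xi)=0$.

\subsection*{The subspace $Y$}
Following~\cite{am}, but allowing finite sets, we call
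$A\subseteq\Gamma$ \emph{self-determined} if
$\supp c_\alpha^*\subseteq A$ for each $\alpha\in A$. Counting
dimensions, we then have
$\spa\{d_\alpha^*:\alpha\in A\cap\Gamma_q\}=\ell_1(A\cap\Gamma_q)$ for
each~$q$. So $u\in\ell_\infty(\Gamma)$ vanishes on~$A$ if and only if
$\langle d_\alpha^*,u\rangle=0$ for all $\alpha\in A$. Consequently
\[ Y_A:=\{x\in X:x|_A=0\}
=\overline{\spa}\,\{d_\gamma:\gamma\in\Gamma\setminus A\}, \]
and
\begin{equation}\label{invariant}
P_qu\in Y_A\qquad\text{whenever }u\in\ell_\infty(\Gamma)\text{ and }
u|_A=0.
\end{equation}
The empty set gives $Y_\emptyset=X$. For Theorem~\ref{thmY} we take
\begin{equation}\label{choice}
Y=Y_A,\qquad\text{where}\qquad A=\{(q,2,0):q\ge2\}.
\end{equation}
This set is self-determined because $c_\alpha^*=0$ for each of its
elements. Both it and its complement are infinite.

\begin{remark}\label{original}
The subspace in~\cite{kl} is spanned by
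$\{d_\gamma:\gamma\in\Gamma'\}$. Here $\Gamma'\cap\Gamma_2$ consists of
one element~$\beta_0$ of rank~$2$, and an element~$\gamma$ of higher
rank belongs to~$\Gamma'$ exactly when $\supp c_\gamma^*$
meets~$\Gamma'$. Thus $\Gamma\setminus\Gamma'$ is self-determined. For
$q\ge3$ it contains $(q,2,0)$ but not $(q,2,e^*_{\beta_0})$, so it is
infinite and has infinite complement. The proof of Theorem~\ref{thmY}
below uses nothing else about~$A$.
\end{remark}

\subsection*{An estimate for sums of block vectors}
Let $\gamma$ have index~$j$ and age~$a$, so that $a\le n_j$. Taking
predecessors repeatedly produces the \emph{chain}
$\xi_1,\ldots,\xi_a=\gamma$ of~$\gamma$. We call the ranks
$p_r=\rank\xi_r$ the \emph{cuts} of~$\gamma$, and the last
entries~$b_r^*$ of the~$\xi_r$ its \emph{functionals}. Put $p_0=0$, and
note that $p_1\ge j$. The next lemma is all that we need of the
evaluation analysis of~\cite{ah}.

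\begin{lemma}\label{chain}
Let $\gamma$ be as above.
\begin{enumerate}
\item If $\ran x\subseteq(p_{r-1},p_r),$ where $1\le r\le a,$ then
  $x(\gamma)=\langle b_r^*,x\rangle/m_j$.
\item If $(x_i)_{i\in D}$ is a finite block sequence in the unit ball
  of~$X,$ then there are disjoint sets $D_1,\ldots,D_a\subseteq D$ such
  that
  \[ |x_D(\gamma)|\le n_j+\frac1{m_j}\sum_{r=1}^a
  |\langle b_r^*,x_{D_r}\rangle|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Since $\ran x$ contains no cut, \eqref{recursion} applies to
every~$\xi_s$. Hence
\[ x(\gamma)=\frac1{m_j}\sum_{s=1}^a
\langle b_s^*,x-P_{p_{s-1}}x\rangle. \]
For $s>r$ we have $P_{p_{s-1}}x=x$, and for $s\le r$ we have
$P_{p_{s-1}}x=0$. For $s<r$, moreover, $x$ vanishes on
$\supp b_s^*\subseteq\Gamma_{p_{r-1}}$. Only the term $s=r$ remains.

(ii). Let $D_r=\{i\in D:\emptyset\ne\ran x_i\subseteq(p_{r-1},p_r)\}$,
and apply~(i) to~$x_{D_r}$. At most~$a$ of the~$x_i$ have a cut in
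their range, and each of these contributes at most~$1$. The remaining
vectors vanish on~$\Gamma_{p_a}$, and hence at~$\gamma$.
\end{proof}

\begin{lemma}\label{average}
Let $j\ge2$ and $\theta\ge16/m_j^2,$ and let $(x_i)_{i\in E}$ be a
block sequence in the unit ball of~$X$ with $|E|=n_j$. Suppose that,
for each~$\gamma$ with $\ind\gamma\ge j,$ we have
$|x_i(\gamma)|\le\theta$ for all but at most one~$i$. Then, for every
$D\subseteq E,$
\[ \|x_D\|\le2\theta n_j\qquad\text{and}\qquad
|x_D(\gamma)|\le n_j\Bigl(\frac1{m_j^2}+\frac{\theta}{m_h}\Bigr)
\quad\text{if }h=\ind\gamma<j. \]
\end{lemma}

\begin{proof}
Put $N=2n_{j-1}$ and $\theta_l=\max\{4^{-l},\theta\}$. We show by
induction on $l\ge0$ that
\begin{equation}\label{induction}
\|x_D\|\le N^l+\theta_l|D|\qquad(D\subseteq E).
\end{equation}
For $l=0$ this is the triangle inequality. Assume it for~$l$, and let
$\gamma$ have index~$h$. If $h\ge j$, then
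$|x_D(\gamma)|\le1+\theta|D|$ by hypothesis. If $h<j$, then
Lemma~\ref{chain}(ii) gives
\begin{equation}\label{step}
|x_D(\gamma)|\le n_h+\frac{n_hN^l+\theta_l|D|}{m_h}
\le N^{l+1}+\frac{\theta_l|D|}{m_h}.
\end{equation}
As $\theta_l/4\le\theta_{l+1}$, this proves~\eqref{induction} for
$l+1$.

Now take $l=\lfloor\log_2m_j\rfloor-1$. Then $4^{-l}\le16/m_j^2$, so
$\theta_l=\theta$, while $N^{l+1}\le n_j/m_j^2$ by~\eqref{growth}. The
two assertions follow from \eqref{induction} and~\eqref{step}.
\end{proof}

We shall apply this to an asymptotic variant of the rapidly increasing
sequences of~\cite{ah}.

\begin{definition}
A block sequence $(x_i)_{i\in\N}$ is \emph{$C$-tame} if $\|x_i\|\le C$
for all~$i$ and, for each $h\in\N$,
\[ \sup\{|x_i(\gamma)|:\ind\gamma=h\}\le C/m_h
\qquad\text{for all sufficiently large }i. \]
It is \emph{tame} if it is $C$-tame for some $C>0$.
\end{definition}

\begin{corollary}\label{tame}
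Every $1$-tame sequence has a subsequence $(x_i)$ with the following
property. Whenever $j\ge2,$ $D\subseteq\N$ and $|D|\le n_j,$ the vector
$z=\frac{m_j}{2n_j}x_D$ satisfies
\begin{equation}\label{small}
\|z\|\le1\qquad\text{and}\qquad
|z(\gamma)|\le\frac1{m_{\min\{h,j\}}}\quad\text{if }h=\ind\gamma\ne j.
\end{equation}
In particular, tame sequences are weakly null.
\end{corollary}

\begin{proof}
Choose the subsequence and integers $0=q_0<q_1<\cdots$ recursively, so
that $|x_i(\gamma)|\le1/m_{\ind\gamma}$ whenever
$\ind\gamma\le q_{i-1}$, and $\ran x_i\subseteq(0,q_i)$. If
$\ind\gamma\ge q_i$, then the first cut of~$\gamma$ is at least~$q_i$,
so the same bound holds by Lemma~\ref{chain}(i). For a given~$\gamma$,
therefore,
\[ |x_i(\gamma)|\le1/m_{\ind\gamma}
\qquad\text{for all but at most one }i. \]
Thus Lemma~\ref{average} applies, with $\theta=1/m_j$, to any set
$E\supseteq D$ of size~$n_j$. It gives $\|z\|\le1$, and
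$|z(\gamma)|\le\frac12(1/m_j+1/m_h)\le1/m_h$ for $h<j$. For $h>j$ we
have $|x_D(\gamma)|\le1+n_j/m_h\le2n_j/m_j^2$, so
$|z(\gamma)|\le1/m_j$.

If some tame sequence were not weakly null, then scaling it and passing
to a subsequence would give $(x_i)$ as above and $f\in X^*$ with
$\real f(x_i)\ge1$ for all~$i$. Taking $|D|=n_j$, we would obtain
$\|f\|\ge m_j/2$ for every $j\ge2$.
\end{proof}

\subsection*{A test for compactness}
From now on, $A$ is an arbitrary self-determined set.

\begin{proposition}\label{compact}
Let $S$ be a bounded operator from~$Y_A$ into a Banach space such that
$\|Sx_i\|\to0$ for every tame sequence $(x_i)$ in~$Y_A$. Then
$\|S-SP_q|_{Y_A}\|\to0$ as $q\to\infty,$ and so $S$ is compact.
\end{proposition}

\begin{proof}
If not, then a gliding hump argument gives a block sequence $(x_i)$ in
the unit ball of~$Y_A$ with $\inf_i\|Sx_i\|>0$, say with
$\ran x_i\subseteq(q_{i-1},q_i]$. For $H\subseteq\N$, let
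$u_i^H\in\ell_\infty(\Gamma)$ equal~$x_i$ on
$\{\gamma:\ind\gamma\in H\}$ and~$0$ elsewhere, and put
$x_i^H=P_{q_i}u_i^H$. Since $u_i^H$ vanishes on
$A\cup\Gamma_{q_{i-1}}$, the vector~$x_i^H$ lies in~$Y_A$
by~\eqref{invariant} and has range in $(q_{i-1},q_i]$. Also
$\|x_i^H\|\le2$ and $x_i=x_i^H+x_i^{\N\setminus H}$. We claim that
\begin{equation}\label{missing}
|x_i^H(\gamma)|\le4/m_h\qquad\text{if }h=\ind\gamma\notin H.
\end{equation}
Write $x=x_i^H$, and use induction on $\age\gamma$. If
$\rank\gamma\le q_i$, then $x(\gamma)=0$. Otherwise \eqref{recursion}
applies, and there are two cases. If $p>q_i$, then $P_px=x$, so
$x(\gamma)=x(\xi)$ and the induction hypothesis applies. If $p\le q_i$,
then $x(\xi)=0$ and $\|x-P_px\|=\|(P_{q_i}-P_p)u_i^H\|\le4$. This
proves the claim.

By~\eqref{missing}, the sequence $(x_i^{[1,k]})_{i\in\N}$ is
$4m_k$-tame for each fixed~$k$. We can therefore choose
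$i_1<i_2<\cdots$ with $\|Sx_{i_k}^{[1,k]}\|<1/k$. By~\eqref{missing}
again, $(x_{i_k}^{(k,\infty)})_{k\in\N}$ is $4$-tame, so its image
under~$S$ tends to~$0$. Adding, we get $\|Sx_{i_k}\|\to0$, a
contradiction.
\end{proof}

\begin{corollary}\label{dual}
The basis $(d_\gamma)_{\gamma\in\Gamma\setminus A}$ of~$Y_A$ is
shrinking, and $Y_A^*\cong\ell_1(\Gamma\setminus A)$.
\end{corollary}

\begin{proof}
Let $f\in Y_A^*$. Tame sequences are weakly null, so
Proposition~\ref{compact} shows that~$f$ is the norm limit of the
functionals $fP_q|_{Y_A}$. Hence the coordinate functionals span a
dense subspace of~$Y_A^*$, which means that the basis is shrinking. As
$Y_A$ vanishes on~$A$, it follows that the contractive restriction map
$\ell_1(\Gamma\setminus A)\to Y_A^*$ has dense range.

Given $g^*\in\ell_1(\Gamma_q\setminus A)$, choose
$u\in\ell_\infty(\Gamma_q\setminus A)$ with $\|u\|\le1$ and
$\langle g^*,u\rangle=\|g^*\|_1$. Then $P_qu\in Y_A$, $\|P_qu\|\le2$
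and $\langle g^*,P_qu\rangle=\|g^*\|_1$. So the restriction map is also
bounded below, and is thus an isomorphism.
\end{proof}

\subsection*{Operators into $\XAH$}
The odd indices are used only in the next proof.

\begin{proposition}\label{eigen}
If $T\colon Y_A\to X$ is bounded and $(x_i)$ is a tame sequence
in~$Y_A,$ then $\dist(Tx_i,\K x_i)\to0$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence and scaling $(x_i)$
and~$T$, we may assume that $(x_i)$ is $1$-tame, has the property in
Corollary~\ref{tame}, and satisfies $\dist(Tx_i,\K x_i)>5$ for all~$i$.
We shall construct a vector~$z$ whose image is too large compared
with~$\|z\|$.

\smallskip\noindent\emph{Step 1: separating $Tx_i$ from $x_i$.}
The sequence $(Tx_i)$ is weakly null. Passing to a further subsequence,
we can therefore find integers $0=q_0<q_1<\cdots$ and vectors $y_i\in X$
with
\[ \ran x_i,\ \ran y_i\subseteq(q_{i-1},q_i)\qquad\text{and}\qquad
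\|Tx_i-y_i\|\le2^{-i}. \]
Then $\dist(y_i,\K x_i)>4$; in particular $y_i\ne0$, so
$q_i\ge q_{i-1}+2$. By~\eqref{local}, this distance is still at
least~$2$ after restriction to
$\Gamma_{q_i-1}\setminus\Gamma_{q_{i-1}}$. The Hahn--Banach theorem
gives $f_i^*$ in the unit ball of
$\ell_1(\Gamma_{q_i-1}\setminus\Gamma_{q_{i-1}})$ with
$\langle f_i^*,x_i\rangle=0$ and $\langle f_i^*,y_i\rangle\ge2$. Since
$q_i-1\ge i$, there is $b_i^*\in B_{q_{i-1},q_i-1}$ within~$2^{-i}$
of~$f_i^*$. As $(y_i)$ is bounded, there is~$i_0$ such that
\begin{equation}\label{separate}
|\langle b_i^*,x_i\rangle|\le2^{-i}\qquad\text{and}\qquad
\real\langle b_i^*,y_i\rangle\ge1\qquad(i\ge i_0).
\end{equation}

\smallskip\noindent\emph{Step 2: chains of even index.}
Let $j$ be even and $p\ge0$. Choose $s\ge i_0$ with
$q_s\ge\max\{p,j\}$, and put
\[ E=\{s+1,\ldots,s+n_j\},\qquad z=\frac{m_j}{2n_j}x_E,\qquad
w=\frac{m_j}{2n_j}y_E. \]
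Even indices carry no restriction, so some $\eta\in\Gamma$ of index~$j$
has cuts $(q_i)_{i\in E}$ and functionals $(b_i^*)_{i\in E}$. By
Lemma~\ref{chain}(i) and~\eqref{separate},
\begin{equation}\label{pair}
\ran z,\ \ran w\subseteq(p,\rank\eta),\qquad
|z(\eta)|\le\frac1{2n_j}\le\frac1{m_j},\qquad
\real w(\eta)\ge\frac12.
\end{equation}

\smallskip\noindent\emph{Step 3: a chain of odd index.}
Fix an odd $k\ge3$, and put $n=n_k$ and $p_0=0$. Choose
$j_1\equiv2\pmod4$ with $m_{j_1}>n^2$; then $j_1>k$. For
$r=1,\ldots,n$ in turn, apply Step~2 with $j=j_r$ and $p=p_{r-1}$ to
obtain $E_r,z_r,w_r$ and~$\eta_r$, and then put
\[ p_r=\rank\eta_r+1,\qquad
\xi_r=\begin{cases}(p_1,k,e_{\eta_1}^*)&\text{if }r=1,\\
(p_r,\xi_{r-1},k,e^*_{\eta_r})&\text{if }r>1,\end{cases}\qquad
j_{r+1}=4\sigma(\xi_r). \]
Each $\xi_r$ meets the conditions for membership of~$\Gamma$. We have
$j_{r+1}>\rank\xi_r>\rank\eta_r\ge j_r$, so $k<j_1<\cdots<j_n$. For the
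same reason, if \emph{any} element of index~$k$ has functionals
$e^*_{\zeta_1},\ldots,e^*_{\zeta_a}$, then the indices of the~$\zeta_s$
increase, and therefore
\begin{equation}\label{light}
m_{\ind\zeta_s}>n^2\qquad(1\le s\le a).
\end{equation}

Put $z=z_1+\cdots+z_n\in Y_A$ and $w=w_1+\cdots+w_n$. The sets~$E_r$
are disjoint and $m_j/(2n_j)\le1$, so $\|Tz-w\|\le1$. Applying
Lemma~\ref{chain}(i) to~$\xi_n$ and using~\eqref{pair}, we obtain
\begin{equation}\label{lower}
\|Tz\|+1\ge\real w(\xi_n)=\frac1{m_k}\sum_{r=1}^n\real w_r(\eta_r)
\ge\frac{n}{2m_k}.
\end{equation}

\smallskip\noindent\emph{Step 4: the norm of $z$.}
By \eqref{small} and~\eqref{pair}, $(z_r)_{r=1}^n$ is a block sequence
in the unit ball. We claim that, for each~$\gamma$ with
$\ind\gamma\ge k$,
\begin{equation}\label{claim}
|z_r(\gamma)|\le1/m_k^2\qquad\text{for all but at most one }r.
\end{equation}
If $\ind\gamma>k$, then \eqref{small} gives
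$|z_r(\gamma)|\le1/m_{k+1}\le1/m_k^2$ unless $j_r=\ind\gamma$, which
happens for at most one~$r$.

Suppose that $\ind\gamma=k$. Let $t$ be the largest~$r$ for
which~$\xi_r$ belongs to the chain of~$\gamma$, or $t=0$ if there is
none. That chain then begins with $\xi_1,\ldots,\xi_t$. For $r\le t$,
Lemma~\ref{chain}(i) and~\eqref{pair} therefore give
$|z_r(\gamma)|=|z_r(\eta_r)|/m_k\le1/m_k^2$.

Now let $r\ge t+2$, and let $e^*_{\zeta_1},\ldots,e^*_{\zeta_a}$ be the
functionals of~$\gamma$. No~$\zeta_s$ has index
$j_r=4\sigma(\xi_{r-1})$. Indeed, $\ind\zeta_1\equiv2\pmod4$, while for
$s>1$ the injectivity of~$\sigma$ would put~$\xi_{r-1}$ in the chain
of~$\gamma$. Since also $m_{j_r}>n^2$, it follows from \eqref{small}
and~\eqref{light} that
\[ \frac{m_{j_r}}{2n_{j_r}}|x_D(\zeta_s)|\le\frac1{n^2}
\qquad(D\subseteq E_r,\ 1\le s\le a). \]
Apply Lemma~\ref{chain}(ii) to $(x_i)_{i\in E_r}$, and use
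$m_{j_r}/n_{j_r}\le1/m_{j_r}<1/n^2$. This gives
\[ |z_r(\gamma)|\le\frac{m_{j_r}}{2n_{j_r}}\,n+\frac1{m_k}\cdot
\frac{n}{n^2}\le\frac1n\le\frac1{m_k^2}. \]
So only $r=t+1$ can be exceptional, and \eqref{claim} holds.

Lemma~\ref{average}, with $j=k$ and $\theta=16/m_k^2$, now shows that
$\|z\|\le32n/m_k^2$. As $1\le n/m_k^2$, comparison with~\eqref{lower}
yields $m_k\le64\|T\|+2$. This is false for large~$k$.
\end{proof}

\begin{theorem}\label{general}
Let $A$ be self-determined, and let $J\colon Y_A\to X$ be the inclusion
map. For each bounded operator $T\colon Y_A\to X,$ there is
$\lambda\in\K$ such that $T-\lambda J$ is compact.
\end{theorem}

\begin{proof}
We may suppose that $T$ is not compact. By Proposition~\ref{compact},
there is then a tame sequence $(u_i)$ in~$Y_A$ with
$\inf_i\|Tu_i\|>0$, and hence $\inf_i\|u_i\|>0$.
Proposition~\ref{eigen} gives scalars~$\lambda_i$ with
$Tu_i-\lambda_iu_i\to0$. They are bounded, so on passing to a
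subsequence we may suppose that they converge to some~$\lambda$. Put
$S=T-\lambda J$, so that $Su_i\to0$.

If $S$ is not compact, then likewise there is a tame sequence $(v_i)$
in~$Y_A$ with $\inf_i\|Sv_i\|>0$. Pass to subsequences for which
$u_1,v_1,u_2,v_2,\ldots$ is a block sequence. Then $(u_i+v_i)$ is tame,
so Proposition~\ref{eigen} provides scalars $\mu_i,\nu_i$ with
\[ S(u_i+v_i)-\mu_i(u_i+v_i)\to0\qquad\text{and}\qquad
Sv_i-\nu_iv_i\to0. \]
Subtracting, we get $\mu_iu_i+(\mu_i-\nu_i)v_i\to0$. Applying the
projections $P_{\max\ran u_i}$ gives $\mu_iu_i\to0$, and so
$\mu_i\to0$. Hence $S(u_i+v_i)\to0$, and therefore $Sv_i\to0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~{\normalfont\ref{thmAH}}
and~{\normalfont\ref{thmY}}]
Theorem~\ref{thmAH} is the case $A=\emptyset$ of Corollary~\ref{dual}
and Theorem~\ref{general}. Now let $Y=Y_A$, where $A$ is any
self-determined set such that $A$ and $\Gamma\setminus A$ are infinite,
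for example the set in~\eqref{choice} or the one in
Remark~\ref{original}. Then $Y$ and $X/Y$ are infinite-dimensional, and
the same two results give (i), (iii) and~(iv).

To finish~(ii), we observe that \emph{every bounded operator
$R\colon X\to Y$ is compact}. Write $JR=\lambda I_X+K$ with $K$
compact, and let $\pi\colon X\to X/Y$ be the quotient map. Then
$\lambda\pi=-\pi K$ is compact. Since $X/Y$ is infinite-dimensional,
$\lambda=0$, and so $R$ is compact. In particular, there is no bounded
projection onto~$Y$.
\end{proof}

\section{The closed two-sided ideals of~$\mathscr{B}(Z)$: the proof of
Theorem~\ref{thmlattice}}\label{sec3}
\noindent
This last step is elementary, and we follow~\cite{kl}.

\begin{proof}[Proof of Theorem~{\normalfont\ref{thmlattice}}]
View $T\in\mathscr{B}(Z)$ as a $(2\times2)$-matrix of operators. Its
lower left entry is compact by the observation just made, which used
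only that $X$ has very few operators and $\dim X/Y=\infty$.
Theorems~\ref{thmAH} and~\ref{thmY}(iv) describe the two upper entries.
Theorem~\ref{thmY}(iv) also describes the lower right entry, after
composition with the isometry~$J$. This proves~\eqref{matrix}, and the
scalars are unique because none of $I_X$, $J$ and~$I_Y$ is compact.
Hence
\[ T\mapsto\begin{pmatrix}\alpha_{1,1}&\alpha_{1,2}\\
0&\alpha_{2,2}\end{pmatrix} \]
is an algebra homomorphism of~$\mathscr{B}(Z)$ onto the
algebra~$\mathscr{T}_2$ of upper triangular $(2\times2)$-matrices, with
kernel~$\mathscr{K}(Z)$.

Every non-zero two-sided ideal of~$\mathscr{B}(Z)$ contains the
finite-rank operators, and these are dense in~$\mathscr{K}(Z)$ because
$Z$ has a basis. On the other hand, every subspace
containing~$\mathscr{K}(Z)$ is closed, because $\mathscr{K}(Z)$ is
closed and has finite codimension. The non-zero closed two-sided ideals
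of~$\mathscr{B}(Z)$ are therefore exactly the pre-images of the
two-sided ideals of~$\mathscr{T}_2$.

Let $e_{1,1},e_{1,2},e_{2,2}$ be the matrix units. If
$a\in\mathscr{T}_2$ is non-zero, then one of $ae_{1,2}$, $e_{1,2}a$ and
$e_{1,1}ae_{2,2}$ is a non-zero multiple of~$e_{1,2}$. Thus
$\K e_{1,2}$ is the smallest non-zero ideal. Its square is zero and
$\mathscr{T}_2/\K e_{1,2}\cong\K\oplus\K$, so it is the radical
of~$\mathscr{T}_2$. The only ideals strictly between it
and~$\mathscr{T}_2$ are given by $\alpha_{2,2}=0$ and by
$\alpha_{1,1}=0$. The five ideals of~$\mathscr{T}_2$ therefore have
pre-images $\mathscr{K}(Z)$,
$\mathscr{E}(Z)=\mathscr{M}_1\cap\mathscr{M}_2$, $\mathscr{M}_1$,
$\mathscr{M}_2$ and~$\mathscr{B}(Z)$, with the stated inclusions and
codimensions.
\end{proof}

\end{document}
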